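\documentclass[amsmath,amssymb,11pt,aps,notitlepage,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\MG}{M_\mathrm{GUT}}

\begin{document}

\title{Can the Color Triplet Cancel Proton Decay?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-dimensional operators can switch off proton decay through the color triplet of the Georgi-Glashow model, but gauge boson exchange always leaves an amplitude of order $|V_{ub}|$ or larger. We show that the triplet can cancel this remainder exactly. We find necessary and sufficient conditions for all 34 dimension-six nucleon decay coefficients to vanish at tree level. We solve them in closed form, with the observed fermion masses and quark mixing, using no new fields and only $d\leq5$ operators. The solution exists for any unification scale and any triplet mass up to that scale, so tree-level nucleon decay bounds neither. One $d=6$ Yukawa operator gives a second solution, in which a light triplet does not enhance loop corrections. We also show that $SU(5)$ invariant counterterms can maintain the cancellation at every loop order. Finally, we derive the limit on the cutoff scale analytically and find it to be the same as for partial suppression.
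\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The Georgi-Glashow model~\cite{GG} has two kinds of proton decay mediators. One is the color triplet $T$, which shares the representation $5_H$ with the Standard Model (SM) Higgs doublet and is the reason for doublet-triplet splitting. The other is the pair of gauge bosons $X$ and $Y$, which is the reason for a lower bound on the unification scale $\MG$. The two are usually suppressed separately.

The triplet can be made harmless. Dvali proposed to split its couplings, rather than its mass, from those of the doublet~\cite{Dvali}. This idea was applied to $SU(5)$ in Ref.~\cite{GK} and has recently been developed in Refs.~\cite{DSS,DEJZ}. Our starting point is the work of Dor\v{s}ner and Saad~\cite{DS}, extended in Ref.~\cite{DMS}. They showed that $d=5$ operators can remove either the diquark or the leptoquark couplings of $T$ while giving realistic fermion masses. They also showed that this can be combined with a \emph{partial} suppression of gauge boson exchange.

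The gauge contribution is harder to remove. Nandi, Stern, and Sudarshan proved that it cannot be rotated away in three-family $SU(5)$ unless $V_{ub}=0$~\cite{NSS}. Dor\v{s}ner and Fileviez P\'erez found textures that reduce it to order $|V_{ub}|$, and used them to place an upper bound on the proton lifetime~\cite{DFP}. A numerical search over the mixing matrices by Senjanovi\'c and Zantedeschi gives $\MG\gtrsim 8\times10^{13}$\,GeV for $\alpha_\mathrm{GUT}^{-1}=40$~\cite{SZ}. This lies above the value $5\times10^{13}$\,GeV that they obtain for the minimal model with no intermediate thresholds. Complete suppression has been achieved by enlarging the particle content~\cite{FG} or by passing to flipped $SU(5)$~\cite{flipped}.

We keep the Georgi-Glashow fields and treat the two mediators together. Triplet exchange generates, among others, the same operators as gauge boson exchange, so setting it to zero is not optimal. The difficulty is that one scalar has to cancel every gauge amplitude without generating any of its own. We show that this is possible for a unique alignment of the relevant fermions, which is the texture called case a) in Ref.~\cite{DFP}. The decays $p\to K^+\bar\nu$ and $n\to K^0\bar\nu$ that survive there are canceled by the triplet. Cancellations between different triplet higgsinos have been proposed in supersymmetric models~\cite{NS}, but we do not know of an earlier exact cancellation between gauge and scalar exchange. Like the proposal of Ref.~\cite{DS}, ours is an existence result that relies on tuned couplings.

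Sec.~\ref{sec:setup} fixes the Lagrangian and the notation. The conditions for complete cancellation are derived and solved in Sec.~\ref{sec:PD}. Loop effects are treated in Sec.~\ref{sec:loops} and the cutoff scale in Sec.~\ref{sec:cutoff}. We conclude in Sec.~\ref{sec:conclusions}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup}\label{sec:setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use left-handed two-component spinors, color indices $a,b,c$, and weak indices $r,r'=4,5$. The components of the $SU(5)$ multiplets are
\begin{equation}
10_F^{ab}=\epsilon^{abc}u^C_c,\quad 10_F^{ar}=Q^{ar},\quad 10_F^{rr'}=\epsilon^{rr'}e^C,\quad
\overline5_{Fa}=d^C_a,\quad \overline5_{Fr}=\epsilon_{rr'}L^{r'},
\end{equation}
and $5_H=(T^a,H^r)$, with $Q=(u,d)$ and $L=(\nu,e)$. We write $Q\cdot L=\epsilon_{rr'}Q^rL^{r'}=ue-d\nu$. The adjoint scalar enters through $\Sigma=24_H/\Lambda$, where $\Lambda$ is the cutoff. As in Ref.~\cite{DS},
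\begin{equation}
\langle\Sigma\rangle=\epsilon\,\mathrm{diag}(-1,-1,-1,\tfrac32,\tfrac32),\qquad
\epsilon=\frac{v_{24}}{\Lambda},\qquad
\MG\equiv M_{X,Y}=\sqrt{\tfrac{25}{8}}\,g_\mathrm{GUT}v_{24}.
\label{eq:vev}
\end{equation}
The physical states in $24_H$ are taken to lie near $\MG$, while the triplet mass $m_T$ is free. Neutrinos are Majorana particles, and we assume that their mass mechanism adds no other mediator of nucleon decay.

The Yukawa sector is
\begin{align}
\mathcal L_Y={}&10_F^{\alpha ij}\Big\{Y_0^{\alpha\beta}\,\overline5^\beta_{Fi}5^*_{Hj}
+Y_1^{\alpha\beta}\,\overline5^\beta_{Fi}(5^*_H\Sigma)_j
+Y_2^{\alpha\beta}(\overline5^\beta_F\Sigma)_i5^*_{Hj}
+Y_5^{\alpha\beta}(\overline5^\beta_F\Sigma)_i(5^*_H\Sigma)_j\Big\}\nonumber\\
&+\epsilon_{ijklm}10_F^{\alpha ij}\Big\{\tfrac18\,10_F^{\beta kl}\big[Y_u^{\alpha\beta}5_H^m+Y_3^{\alpha\beta}(\Sigma5_H)^m\big]
+\tfrac12Y_4^{\alpha\beta}\,\Sigma^k_n10_F^{\beta nl}5_H^m\Big\}+\mathrm{h.c.},
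\label{eq:LY}
\end{align}
where $i,\dots,n$ are $SU(5)$ indices and $\alpha,\beta$ label families. The matrices $Y_u$ and $Y_3$ are symmetric. We take $Y_4$ to be skew-symmetric, since its symmetric part only shifts $Y_3$. The $Y_5$ term is the only $d=6$ operator. For $Y_5=0$, Eq.~\eqref{eq:LY} is the Lagrangian of Ref.~\cite{DS} up to a rescaling of couplings, and $Y_4$ has the same normalization as there.

Below $\MG$ the interactions are
\begin{align}
\mathcal L={}&Y_U\,u^CQ\cdot H+Y_D\,Qd^CH^*+Y_E\,e^CLH^*+T^aJ_a+T^*_aI^a+\mathrm{h.c.},\nonumber\\
J_a={}&Y_{ue}\,u^C_ae^C-\tfrac12Y_{QQ}\,\epsilon_{abc}Q^b\cdot Q^c,\qquad
I^a=Y_{ud}\,\epsilon^{abc}u^C_bd^C_c-Y_{QL}\,Q^a\cdot L,
\label{eq:low}
\end{align}
where the first family index of each matrix belongs to the first fermion.

In the first line of Eq.~\eqref{eq:LY}, each $\Sigma$ gives $-\epsilon$ on a color index and $3\epsilon/2$ on a weak index. For the second line we use
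\begin{equation}
\tfrac18\epsilon_{ijklm}10_F^{\alpha ij}10_F^{\beta kl}5_H^m=
\tfrac12\big[u^C_\alpha Q_\beta\cdot H+u^C_\alpha e^C_\beta T+(\alpha\leftrightarrow\beta)\big]-\tfrac12\epsilon_{abc}Q^a_\alpha\cdot Q^b_\beta T^c .
\end{equation}
In the $Y_4$ term, $\Sigma$ gives the average of two eigenvalues, which is $-\epsilon$, $\epsilon/4$, and $3\epsilon/2$ on $u^C$, $Q$, and $e^C$, respectively. Hence
\begin{align}
Y_D&=Y_0+\tfrac32\epsilon Y_1-\epsilon Y_2-\tfrac32\epsilon^2Y_5,&
Y_U&=Y_u+\tfrac32\epsilon Y_3+\tfrac52\epsilon Y_4,\nonumber\\
Y_E&=Y_0+\tfrac32\epsilon Y_1+\tfrac32\epsilon Y_2+\tfrac94\epsilon^2Y_5,&
Y_{QQ}&=Y_u-\epsilon Y_3,\nonumber\\
Y_{ud}&=Y_0-\epsilon Y_1-\epsilon Y_2+\epsilon^2Y_5,&
Y_{ue}&=Y_u-\epsilon Y_3+5\epsilon Y_4,\nonumber\\
Y_{QL}&=Y_0-\epsilon Y_1+\tfrac32\epsilon Y_2-\tfrac32\epsilon^2Y_5.
\end{align}
These matrices obey
\begin{align}
Y_{ue}&=Y_{QQ}+Y_U-Y_U^T,\label{eq:sumU}\\
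Y_{ud}&=Y_{QL}-Y_E+Y_D+\tfrac{25}{4}\epsilon^2Y_5.\label{eq:sumD}
\end{align}
There is no other constraint apart from $Y_{QQ}=Y_{QQ}^T$. Indeed, if $S$ and $A$ are the symmetric and skew-symmetric parts of $Y_U$, the inverse relations are
\begin{align}
\tfrac52\epsilon Y_3&=S-Y_{QQ},&\tfrac52\epsilon(Y_1-\epsilon Y_5)&=Y_D-Y_{ud},\nonumber\\
\tfrac52\epsilon Y_4&=A,&\tfrac52\epsilon(Y_2-\epsilon Y_5)&=Y_{QL}-Y_{ud},
\label{eq:inverse}
\end{align}
after which $Y_{QQ}$ and $Y_{ud}$ fix $Y_u$ and $Y_0$.

We represent each mass eigenstate by a boldface unit vector, namely the corresponding column of its diagonalization matrix. The family space of $10_F$ then has four orthonormal bases: $(\bm u,\bm c,\bm t)$, $\bm d_i=(\bm d,\bm s,\bm b)$, $(\bm u^C,\bm c^C,\bm t^C)$, and $\bm e^C_i=(\bm e^C,\bm\mu^C,\bm\tau^C)$. The family space of $\overline5_F$ has two: $\bm d^C_i=(\bm d^C,\bm s^C,\bm b^C)$ and $\bm e_i=(\bm e,\bm\mu,\bm\tau)$. Neutrino flavor states have the same vectors $\bm e_i$ as the charged leptons. With $\ip{\bm x}{\bm y}=\bm x^\dagger\bm y$ and $Y(\bm x,\bm y)=\bm x^TY\bm y$, we have
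\begin{align}
Y_U(\bm x,\bm y)&=\sum_{q=u,c,t}y_q\ip{\bm q^C}{\bm x}\ip{\bm q}{\bm y},\qquad
Y_D(\bm x,\bm y)=\sum_{q=d,s,b}y_q\ip{\bm q}{\bm x}\ip{\bm q^C}{\bm y},\nonumber\\
Y_E(\bm x,\bm y)&=\sum_{\ell=e,\mu,\tau}y_\ell\ip{\bm\ell^C}{\bm x}\ip{\bm\ell}{\bm y}.
\label{eq:SVD}
\end{align}
Charged fermion data fix only the nine eigenvalues $y_f$ and the Cabibbo-Kobayashi-Maskawa (CKM) elements $V_{ud}=\ip{\bm u}{\bm d}$, $V_{us}=\ip{\bm u}{\bm s}$, and so on. Because $V_{ub}\neq0$, the vectors $\bm u$, $\bm d$, and $\bm s$ are linearly independent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proton Decay Suppression}\label{sec:PD}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By tree level we mean a single exchange of $X$, $Y$, or $T$, at leading order in the electroweak vacuum expectation value. This is the approximation of Refs.~\cite{DS,NSS,DFP,SZ}. As in those works, four-fermion operators suppressed by $\Lambda$ are not included at this order.

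The heavy gauge bosons couple through $(g_\mathrm{GUT}/\sqrt2)X^a_{r\mu}j^{r\mu}_a+\mathrm{h.c.}$, with
\begin{equation}
j^{r\mu}_a=-\epsilon_{abc}\,(u^C_c)^\dagger\bar\sigma^\mu Q^{br}
+\epsilon^{rr'}\big[(Q^{ar'})^\dagger\bar\sigma^\mu e^C-(L^{r'})^\dagger\bar\sigma^\mu d^C_a\big].
\end{equation}
Integrating out all mediators gives
\begin{equation}
\mathcal L_\mathrm{eff}=-\frac G2\,j^{r\mu}_a(j^{r}_{a\mu})^\dagger+\frac1{m_T^2}\big|J_a+(I^a)^\dagger\big|^2,
\qquad G\equiv\frac{g_\mathrm{GUT}^2}{\MG^2}.
\label{eq:Leff}
\end{equation}
We set $f_R=(f^C)^\dagger$ and $(qq')(q''\ell)=\epsilon_{abc}(q^aq'^b)(q''^c\ell)$, and use the Fierz identity $(z_1^\dagger\bar\sigma^\mu z_2)(z_3^\dagger\bar\sigma_\mu z_4)=2(z_1^\dagger z_3^\dagger)(z_2z_4)$. The terms that induce nucleon decay are then
\begin{equation}
-\mathcal L_\mathrm{eff}\supset\sum_{P,P'=L,R}C_{PP'}^{\alpha\beta}\,(ud_\beta)_P(ue_\alpha)_{P'}
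-\sum_{P=L,R}N_P^{\beta\gamma\rho}\,(ud_\beta)_P(d_\gamma\nu_\rho)_L+\mathrm{h.c.}
\label{eq:ops}
\end{equation}
In these coefficients $\alpha,\beta,\gamma=1,2$ and $\rho=1,2,3$. The case $\beta=\gamma=2$ is excluded, since a nucleon cannot decay into two kaons. There are thus $16+18=34$ coefficients. They cover all light-fermion operators with at most one strange quark that descend from SM invariant $d=6$ operators~\cite{WWZ}. We find
\begin{align}
C_{LR}^{\alpha\beta}&=G\big[\ip{\bm u^C}{\bm u}\ip{\bm e^C_\alpha}{\bm d_\beta}+\ip{\bm u^C}{\bm d_\beta}\ip{\bm e^C_\alpha}{\bm u}\big]+k_\beta\,Y_{ue}(\bm u^C,\bm e^C_\alpha)^*,\label{eq:CLR}\\
C_{RL}^{\alpha\beta}&=G\,\ip{\bm u^C}{\bm u}\ip{\bm d^C_\beta}{\bm e_\alpha}+z_\beta\,Y_{QL}(\bm u,\bm e_\alpha),\label{eq:CRL}\\
N_R^{\beta\gamma\rho}&=G\,\ip{\bm u^C}{\bm d_\gamma}\ip{\bm d^C_\beta}{\bm e_\rho}+z_\beta\,Y_{QL}(\bm d_\gamma,\bm e_\rho),\label{eq:NR}\\
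C_{RR}^{\alpha\beta}&=-z_\beta\,Y_{ue}(\bm u^C,\bm e^C_\alpha)^*,\label{eq:CRR}\\
C_{LL}^{\alpha\beta}&=-k_\beta\,Y_{QL}(\bm u,\bm e_\alpha),\qquad
N_L^{\beta\gamma\rho}=-k_\beta\,Y_{QL}(\bm d_\gamma,\bm e_\rho),\label{eq:LL}
\end{align}
where
\begin{equation}
k_\beta=Y_{QQ}(\bm u,\bm d_\beta)/m_T^2,\qquad z_\beta=Y_{ud}(\bm u^C,\bm d^C_\beta)^*/m_T^2 .
\end{equation}
The gauge terms are the familiar coefficients of Ref.~\cite{FP}. The scalar terms have been studied on their own, for example in Ref.~\cite{DFK}.

Our first result is the following. \emph{For $V_{ub}\neq0$, all 34 coefficients vanish if and only if}
\begin{align}
&\ip{\bm u^C}{\bm u}=\ip{\bm u^C}{\bm d}=0,\qquad \ip{\bm e^C_\alpha}{\bm u}=0,\label{eq:c1}\\
&Y_{ue}(\bm u^C,\bm e^C_\alpha)=0,\qquad Y_{QQ}(\bm u,\bm d)=0,\label{eq:c2}\\
&Y_{QL}(\bm u,\bm e_\alpha)=0,\qquad Y_{QL}(\bm d,\bm e_\rho)=0,\label{eq:c3}\\
&z_1\,Y_{QL}(\bm s,\bm e_\rho)=-G\,\ip{\bm u^C}{\bm s}\ip{\bm d^C}{\bm e_\rho},\label{eq:c4}
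\end{align}
\emph{for $\alpha=1,2$ and $\rho=1,2,3$.}

Sufficiency follows by substitution. Eqs.~\eqref{eq:c1}--\eqref{eq:c3} remove every term in Eqs.~\eqref{eq:CLR}--\eqref{eq:LL} except the two terms of $N_R^{12\rho}$, and Eq.~\eqref{eq:c4} makes these cancel. To prove necessity, suppose that all coefficients vanish.

\noindent$(i)$ Assume $z_1=z_2=0$. Then $N_R^{1\gamma\rho}=0$ gives $\ip{\bm u^C}{\bm d}=\ip{\bm u^C}{\bm s}=0$. Since $\bm u$, $\bm d$, and $\bm s$ form a basis, $\ip{\bm u^C}{\bm u}\neq0$. Now $C_{RL}=0$ makes the plane of $\bm d^C$ and $\bm s^C$ orthogonal to the plane of $\bm e$ and $\bm\mu$, which is impossible in three dimensions. This is the obstruction of Ref.~\cite{NSS}. Hence some $z_\beta$ is nonzero.

\noindent$(ii)$ From $C_{RR}=0$ we now get $Y_{ue}(\bm u^C,\bm e^C_\alpha)=0$. Then $C_{LR}=0$ says that the two vectors $\ip{\bm u^C}{\bm u}\,\bm d_\beta+\ip{\bm u^C}{\bm d_\beta}\,\bm u$ are both multiples of $\bm\tau^C$. They would be linearly independent if $\ip{\bm u^C}{\bm u}\neq0$, so $\ip{\bm u^C}{\bm u}=0$. At least one $\ip{\bm u^C}{\bm d_\beta}$ is then nonzero, and therefore $\ip{\bm e^C_\alpha}{\bm u}=0$.

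\noindent$(iii)$ The gauge term of $C_{RL}$ is now absent, so $Y_{QL}(\bm u,\bm e_\alpha)=0$.

\noindent$(iv)$ The equations $N_R^{\beta1\rho}=0$ read $G\ip{\bm u^C}{\bm d}\ip{\bm d^C_\beta}{\bm e_\rho}=-z_\beta Y_{QL}(\bm d,\bm e_\rho)$. As a $2\times3$ matrix in $\beta$ and $\rho$, the right-hand side has rank at most one. The left-hand side has rank two unless $\ip{\bm u^C}{\bm d}=0$. Thus $\ip{\bm u^C}{\bm d}=0$ and $Y_{QL}(\bm d,\bm e_\rho)=0$.

\noindent$(v)$ The equation $N_R^{12\rho}=0$ is Eq.~\eqref{eq:c4}. Since $\bm u^C$ is orthogonal to $\bm u$ and $\bm d$, we have $\ip{\bm u^C}{\bm s}\neq0$, so $Y_{QL}(\bm s,\bm e_\rho)\neq0$ for some $\rho$. Then $N_L^{12\rho}=0$ gives $Y_{QQ}(\bm u,\bm d)=0$. This completes the proof.

It remains to show that these conditions are compatible with Eqs.~\eqref{eq:sumU} and \eqref{eq:sumD}, which tie the triplet couplings to the fermion masses. We do this by construction. Let $w=\sqrt{|V_{cd}|^2+|V_{td}|^2}$ and define
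\begin{equation}
\bm p=\frac{V_{cd}\,\bm c+V_{td}\,\bm t}{w},\qquad
\bm n=\frac{V_{td}^*\,\bm c-V_{cd}^*\,\bm t}{w},\qquad
\kappa=\ip{\bm n}{\bm s}=\frac{V_{td}V_{cs}-V_{cd}V_{ts}}{w}.
\label{eq:pn}
\end{equation}
The basis $(\bm u,\bm p,\bm n)$ is orthonormal, and $\bm d=V_{ud}\bm u+w\bm p$. CKM unitarity gives $|\kappa|=|V_{ub}|/w$, which is about $0.018$ for $|V_{ub}|\approx4\times10^{-3}$. We choose
\begin{equation}
\bm u^C=\bm n,\quad
\bm c^C=\frac{\bm p-\theta^*\bm u}{\sqrt{1+|\theta|^2}},\quad
\bm t^C=\frac{\bm u+\theta\bm p}{\sqrt{1+|\theta|^2}},\quad
\bm\tau^C=\bm u,\quad \bm d^C=\bm\tau,\qquad
\theta=\frac{y_cV_{td}}{y_tV_{cd}},
\label{eq:texture}
\end{equation}
and complete the bases $\bm e^C_i$ and $\bm d^C_i$ in any way. This satisfies Eq.~\eqref{eq:c1}. Through Eq.~\eqref{eq:SVD} it also defines $Y_U$, $Y_D$, and $Y_E$ with the observed masses and CKM matrix.

In the up sector we take $Y_{QQ}=0$, so that $Y_{ue}=Y_U-Y_U^T$. The vectors $\bm e^C_\alpha$ span the plane of $\bm p$ and $\bm n$. Skew symmetry gives $Y_{ue}(\bm n,\bm n)=0$. Moreover, $Y_U(\bm n,\bm p)=y_u\ip{\bm u}{\bm p}=0$ and
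\begin{equation}
Y_U(\bm p,\bm n)=\frac{y_cV_{td}^*-y_t\theta^*V_{cd}^*}{w\sqrt{1+|\theta|^2}}=0 .
\end{equation}
Hence $Y_{ue}(\bm n,\bm p)=0$, and Eq.~\eqref{eq:c2} holds.

In the down sector, the vectors $\bm d$, $\bm s$, and $\bm n$ form a basis because $|\kappa|<1$. We can therefore define a linear function $\varphi$ by its values on them, and we set
\begin{equation}
Y_{QL}(\bm x,\bm y)=\varphi(\bm x)\ip{\bm\tau}{\bm y},\qquad
\varphi(\bm d)=0,\quad\varphi(\bm s)=\lambda,\quad\varphi(\bm n)=\zeta .
\label{eq:YQL}
\end{equation}
This satisfies Eq.~\eqref{eq:c3} for any $\lambda$ and $\zeta$. We give two choices of the remaining matrix that obey Eq.~\eqref{eq:sumD}:
\begin{align}
&\text{solution A:}& Y_{ud}&=Y_{QL}-Y_E+Y_D,& Y_5&=0,\label{eq:solA}\\
&\text{solution B:}& Y_{ud}(\bm x,\bm y)&=\zeta\ip{\bm n}{\bm x}\ip{\bm d^C}{\bm y},&
Y_5&=\frac{4}{25\epsilon^2}(Y_E-Y_D+Y_{ud}-Y_{QL}).\label{eq:solB}
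\end{align}
Both have $Y_{ud}(\bm u^C,\bm d^C)=\zeta$. For solution A this follows from $Y_E(\bm n,\bm\tau)=y_\tau\ip{\bm u}{\bm n}=0$ and $Y_D(\bm n,\bm d^C)=y_d\ip{\bm d}{\bm n}=0$. Since $\bm d^C=\bm\tau$, the last condition, Eq.~\eqref{eq:c4}, reduces to the single equation
\begin{equation}
\boxed{\;\zeta^*\lambda=-\kappa\,g_\mathrm{GUT}^2\,\frac{m_T^2}{\MG^2}\;}
\label{eq:main}
\end{equation}
for two free complex parameters.

This is our main result. \emph{For any $m_T$ and $\MG$, the Georgi-Glashow model with $d\leq5$ Yukawa operators can reproduce the charged fermion masses and the CKM matrix while all tree-level nucleon decay amplitudes vanish.} No expansion in fermion masses or mixing angles has been made. The required couplings are small. For $\alpha_\mathrm{GUT}^{-1}=37.1$, Eq.~\eqref{eq:main} gives $|\zeta\lambda|\approx6\times10^{-3}\,m_T^2/\MG^2$, so even $m_T=\MG$ needs only $|\lambda|=|\zeta|\approx0.08$.

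For comparison, the texture used in Refs.~\cite{DS,DMS} leaves $|C_{LR}^{22}|=|C_{RL}^{22}|=|V_{ub}|G$. The lifetime bound of Ref.~\cite{DFP} and the bound on $\MG$ of Ref.~\cite{SZ} apply when triplet exchange is negligible. They do not hold over the whole parameter space of the $d=5$ theory.

The cancellation also has a collider consequence if $T$ is light. With $Y_{QQ}=0$, and neglecting $y_c$ and $y_u$, we have
\begin{equation}
Y_{ue}(\bm x,\bm y)=y_t\big[\ip{\bm u}{\bm x}\ip{\bm t}{\bm y}-\ip{\bm t}{\bm x}\ip{\bm u}{\bm y}\big].
\end{equation}
Here $\bm u=\bm t^C=\bm\tau^C$ and $|\ip{\bm t}{\bm u^C}|\approx1$. At $\MG$ the triplet therefore couples with strength close to $y_t$ to $u_R\tau_R$ and to $t_R\ell_R$, where $\ell$ is a combination of $e$ and $\mu$. These are its dominant decay channels.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radiative Corrections}\label{sec:loops}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
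Operators with heavy fermions are still present, and loops feed them into Eq.~\eqref{eq:ops}~\cite{heavy,Alonso}. We ask in turn whether a light triplet enhances these effects, which of them can be absorbed into the solution above, and whether the rest can be removed.

\emph{Light triplet.} If $Y_5=0$, Eqs.~\eqref{eq:sumD}, \eqref{eq:c1}, and \eqref{eq:c3} force
\begin{equation}
|Y_{ud}(\bm d,\bm\tau)|=|Y_E(\bm d,\bm\tau)-Y_D(\bm d,\bm\tau)|\geq y_\tau|V_{ud}|-y_d .
\end{equation}
Every $d\leq5$ solution thus has sizable diquark couplings to heavy quarks, and its loop amplitudes scale as $1/m_T^2$. Beyond tree level, solution A is therefore suited to $m_T$ near $\MG$.

Solution B has no such limitation. Assign baryon number $1/3$ to $T$. An operator made of $T$ and SM fields then violates baryon number only if it contains $\epsilon_{abc}$. At $d\leq4$ the only such operators are those with couplings $Y_{QQ}$ and $Y_{ud}$. There are none at $d=5$. Indeed, $\epsilon_{abc}T^bT^c=0$, and the remaining candidates, $qqTH$ and $q^{C\dagger}\bar\sigma^\mu QD_\mu T$, have half-integer weak isospin.

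It follows that, in perturbation theory, $Y_{QQ}$ and $Y_{ud}$ run homogeneously below $\MG$. Every baryon number violating amplitude contains either one of them or an operator suppressed by at least $\MG^{-2}$. Their matching values at $\MG$ are independent parameters, which can be held at the values of solution B order by order. This is the same kind of tuning as in Ref.~\cite{DS}. Each loop correction to Eq.~\eqref{eq:ops} is then proportional to $\MG^{-2}$ or to
\begin{equation}
|\zeta|/m_T^2=G\,|\kappa/\lambda| .
\end{equation}
For $|\lambda|\sim10^{-2}$ this is of order $G$. No correction is enhanced by $\MG^2/m_T^2$, even if the triplet is at the TeV scale.

\emph{Gauge and top quark loops.} Let $T$ be integrated out together with $X$ and Y. Keep only $y_t$ among the Yukawa couplings in the running and matching below that scale. Perturbation theory then has the flavor symmetry
\begin{equation}
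U(2)_Q\times U(2)_{u^C}\times U(1)_t\times U(3)_{d^C}\times U(3)_L\times U(3)_{e^C}.
\end{equation}
A term in Eq.~\eqref{eq:ops} can only descend from an operator with the same $d^C$ fields, the same light $u^C$ fields, and the same lepton multiplet. If the term contains $u_L$, its parent must also contain the quark doublet along $\bm u$.

Our solutions have $Y_{QQ}=0$, and so no $QQQL$ operator. By Eq.~\eqref{eq:c2}, they have no operator with two fields along $\bm u^C$ and one along $\bm e^C_\alpha$. By Eqs.~\eqref{eq:c1} and \eqref{eq:c3}, they have none that combines $\bm u^C$, the doublet along $\bm u$, and an electron or muon multiplet. All $C_{PP'}$ and $N_L$ therefore stay zero.

In $N_R$, the symmetry allows only a common factor and a separate rescaling of the doublet along $\bm t$. The result is Eq.~\eqref{eq:NR} with
\begin{equation}
\bm d_\gamma\to\bm d_\gamma+\xi\,\ip{\bm t}{\bm d_\gamma}\,\bm t ,
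\end{equation}
where the number $\xi$ depends only on SM couplings and the matching scale. We can repeat the construction of Eqs.~\eqref{eq:pn}--\eqref{eq:main} with these shifted vectors, which amounts to multiplying $V_{td}$ and $V_{ts}$ by $1+\xi$. In solution A one also takes $\varphi(\bm n)=\zeta-Y_D(\bm n,\bm d^C)$. The cancellation then holds to all orders in the SM gauge couplings, the Higgs self-coupling, and $y_t$, with no new operators.

The corrections that remain involve smaller Yukawa couplings or threshold effects at $\MG$. For example, Higgs exchange turns $(ud)_L(t\tau)_R$ into $(ud)_L(s\nu_\tau)_L$. A rough estimate of this coefficient is $G\,y_ty_\tau|V_{ts}|\ln(\MG/m_t)/(4\pi^2)\sim10^{-4}G$. This only indicates the size of the remainder, and nothing below relies on it.

\emph{All remaining corrections.} At loop level the effective theory needs $SU(5)$ invariant four-fermion counterterms, since loops with two $d=5$ vertices diverge. We now show that their finite parts can shift each of the 34 coefficients independently. This is not automatic, because $SU(5)$ relates operators of different chirality.

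For a symmetric matrix $f$ and a general matrix $h$, define
\begin{equation}
\mathcal J_m(f)=\tfrac18f^{\alpha\beta}\epsilon_{ijklm}10_F^{\alpha ij}10_F^{\beta kl},\qquad
\mathcal I^j(h)=h^{\alpha\beta}10_F^{\alpha ij}\,\overline5^\beta_{Fi},
\end{equation}
with sums over all three families. Their color components are the $J_a$ and $I^a$ of Eq.~\eqref{eq:low}, with $Y_{ue}=Y_{QQ}=f$ and $Y_{ud}=Y_{QL}=h$. Consider sums of operators of the form
\begin{equation}
\delta\mathcal L=\frac1{\Lambda^2}\big[\mathcal J(f)\mathcal J(f')^\dagger+\mathcal I(h)^\dagger\mathcal I(h')+\mathcal J(f'')\mathcal I(h'')\big]+\mathrm{h.c.}
\label{eq:contact}
\end{equation}
The weak components conserve baryon number. The color components give
\begin{align}
\Lambda^2\,\delta C_{LR}&=f(\bm u,\bm d_\beta)f'(\bm n,\bm e^C_\alpha)^*+(f\leftrightarrow f'),\nonumber\\
\Lambda^2\,\delta(C_{RL},N_R)&=h(\bm n,\bm d^C_\beta)^*h'(\bm q,\bm\ell)+(h\leftrightarrow h'),\nonumber\\
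\Lambda^2\,\delta(C_{LL},N_L)&=-f''(\bm u,\bm d_\beta)\,h''(\bm q,\bm\ell),\nonumber\\
\Lambda^2\,\delta C_{RR}&=-f''(\bm n,\bm e^C_\alpha)^*h''(\bm n,\bm d^C_\beta)^*,
\label{eq:shifts}
\end{align}
where $(\bm q,\bm\ell)$ stands for $(\bm u,\bm e_\alpha)$ in $C$ and for $(\bm d_\gamma,\bm e_\rho)$ in $N$.

The four numbers $f(\bm u,\bm d_\beta)$ and $f(\bm n,\bm e^C_\alpha)$ can be chosen freely. In the basis $(\bm u,\bm p,\bm n)$, the first two involve only the first row of $f$, and the other two involve only $f(\bm n,\bm p)$ and $f(\bm n,\bm n)$. The eight numbers $h(\bm q,\bm\ell)$ can also be chosen freely, since $\bm u$, $\bm d$, and $\bm s$ form a basis. Alternatively, the two numbers $h(\bm n,\bm d^C_\beta)$ can be chosen freely. By taking $f$, $f'$, and $f''$ to have just one of their four numbers nonzero, we can thus shift any single entry of $C_{LR}$, $C_{LL}$, $N_L$, or $C_{RR}$.

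The second line of Eq.~\eqref{eq:shifts} needs two separate choices.
\begin{itemize}
\item For $\beta=1$, take $h(\bm x,\bm y)=\ip{\bm b}{\bm x}\ip{\bm\tau}{\bm y}/\ip{\bm b}{\bm n}$, where $|\ip{\bm b}{\bm n}|^2=1-|\kappa|^2\neq0$. All eight $h(\bm q,\bm\ell)$ vanish and $h(\bm n,\bm d^C_\beta)=\delta_{\beta1}$. The shift is $\delta_{\beta1}h'(\bm q,\bm\ell)$, which is arbitrary.
\item For $\beta=2$, only $\bm q=\bm u,\bm d$ occur. Take $h(\bm x,\bm y)=\ip{\bm n}{\bm x}\ip{\bm s^C}{\bm y}$ and require $h'(\bm n,\bm y)=0$ for all $\bm y$. The shift is $\delta_{\beta2}h'(\bm q,\bm\ell)$, which is arbitrary because $\bm u$, $\bm d$, and $\bm n$ form a basis.
\end{itemize}
Hence Eq.~\eqref{eq:contact} can produce any shift of the 34 coefficients.

Now expand the renormalized coefficients at the hadronic scale in the number of loops. They vanish at order zero by Sec.~\ref{sec:PD}. Suppose that they vanish below order $k$. The order-$k$ part of Eq.~\eqref{eq:contact} contributes at order $k$ only through Eq.~\eqref{eq:shifts}, so it can be chosen to cancel all other terms of that order. By induction, \emph{all 34 coefficients can be made to vanish to every order of the formal loop expansion.}

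The dimensionless couplings needed in Eq.~\eqref{eq:contact} are loop factors times $G\Lambda^2=8/(25\epsilon^2)$. This holds in solution A for $m_T\sim\MG$, and in solution B with $|\lambda|\gtrsim|\kappa|$ for any $m_T$. The same operators could also replace the triplet in the cancellation, but only if they were already present at order zero.

The nucleon is not absolutely stable. Operators with heavy fermions or two strange quarks can still act together with a low-energy weak interaction~\cite{heavy}. Operators outside Eq.~\eqref{eq:ops}, such as $(ds)_R(u\nu)_L$, also arise with extra powers of light fermion masses. We have not computed these power corrections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cutoff Scale Limit}\label{sec:cutoff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Eq.~\eqref{eq:c1} requires a large skew-symmetric part $A=\frac52\epsilon Y_4$ in $Y_U$, and this bounds $\Lambda$ from above. The analogous bound was found by a numerical scan in Ref.~\cite{DS}. Both can be derived analytically.

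From Eq.~\eqref{eq:SVD},
\begin{equation}
2A(\bm t^C,\bm u^C)=y_t\ip{\bm t}{\bm u^C}-y_u\ip{\bm u}{\bm t^C}.
\end{equation}
A skew-symmetric $3\times3$ matrix has singular values $(\sigma,\sigma,0)$, with $\sigma^2=|A_{12}|^2+|A_{13}|^2+|A_{23}|^2$. Hence $|A(\bm t^C,\bm u^C)|\leq\sigma\leq\sqrt3\max|A_{ij}|$, and
\begin{equation}
\max|A_{ij}|\geq\frac{y_t|\ip{\bm t}{\bm u^C}|-y_u}{\sqrt{12}} .
\label{eq:Abound}
\end{equation}
The texture of Ref.~\cite{DS} has $\bm u^C\propto\bm b$, so the overlap is $|V_{tb}|$. Eq.~\eqref{eq:Abound} then gives $0.288\,y_t$, which is the lower edge of the scan reported there. Complete cancellation requires $\bm u^C\propto\bm n$, for which the overlap is $|V_{cd}|/w\approx0.999$. The two bounds agree to better than one part in $10^3$.

Our solutions reach this bound, up to terms of order $y_c/y_t$ and $|V_{td}/V_{cd}|^2$. The orientation of the basis $(\bm u,\bm c,\bm t)$ is still free, and we may take
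\begin{equation}
\bm u=(2,-1,-1)^T/\sqrt6,\qquad \bm t=(0,1,-1)^T/\sqrt2 .
\end{equation}
Then $Y_U\simeq y_t\,\bm u\,\bm t^T$, so that
\begin{equation}
S\simeq\frac{y_t}{\sqrt{12}}\begin{pmatrix}0&1&-1\\1&-1&0\\-1&0&1\end{pmatrix},\qquad
A\simeq\frac{y_t}{\sqrt{12}}\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\end{equation}
By Eq.~\eqref{eq:inverse}, the entries of $Y_3$ are no larger than those of $Y_4$.

We adopt the perturbativity criterion $\frac52\max|(Y_4)_{ij}|\leq\sqrt{4\pi}$ and the inputs $\alpha_\mathrm{GUT}^{-1}=37.1$ and $y_t=0.42$ of Ref.~\cite{DS}. Eqs.~\eqref{eq:vev} and \eqref{eq:Abound} then give\footnote{Ref.~\cite{DS} quotes $57\MG$ for the same inequality and inputs. We find half of that value. Our number agrees with the worked example of that paper, in which $\Lambda=19.4\MG$ corresponds to $\frac52\max|(Y_4)_{ij}|>2.4$.}
\begin{equation}
\Lambda\lesssim\frac1{y_t}\sqrt{\frac{96}{25\,\alpha_\mathrm{GUT}}}\;\MG\approx28\,\MG
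\label{eq:cutoff}
\end{equation}
for partial and complete suppression alike.

As an example, take $\epsilon=0.05$, which means $\Lambda\approx19\MG$, together with $y_\tau\approx0.010$ and $y_b\approx0.006$. The largest entries of $\frac52Y_3$ and $\frac52Y_4$ are $2.4$. In solution A with $m_T=\MG$ and $|\lambda|=|\zeta|\approx0.08$, Eq.~\eqref{eq:inverse} and the triangle inequality bound the entries of $\frac52Y_1$ and $\frac52Y_2$ by $2.5$ and $0.4$. In solution B with $m_T=10$\,TeV, $\MG=4.5\times10^{14}$\,GeV, and $|\lambda|=10^{-2}$, Eq.~\eqref{eq:main} gives $|\zeta|\approx3\times10^{-22}$, and the entries of $Y_5$ are below $1.7$. The couplings are perturbative in both cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The color triplet of the Georgi-Glashow model can cancel the part of gauge mediated nucleon decay that no flavor rotation removes. Eqs.~\eqref{eq:c1}--\eqref{eq:c4} are necessary and sufficient for this, and they have an exact solution with realistic fermion masses in the $d=5$ theory. Tree-level nucleon decay therefore gives no flavor-independent bound on either the triplet mass or the unification scale.

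With one $d=6$ Yukawa operator, the triplet can be light without enhancing loop corrections. It then decays mainly to $u\tau$ and $t\ell$. Invariant counterterms of loop size can keep all 34 dimension-six coefficients at zero to every order, leaving only power corrections.

Complete cancellation needs no lower cutoff than partial suppression does. It is a fine-tuning, and we have not identified a symmetry that enforces it.

\end{document}
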